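\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\hh}{\mathfrak h}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{corollaryletter}[theoremletter]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
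\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Ol'shanskii's factorization without compactness and unitary duals of groups acting on right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Semal's axiomatic version of Ol'shanskii's classification. We keep a weak form of only one of its three axioms, drop unimodularity, and allow non-compact inducing subgroups. This leads to a description of all unitary representations of groups acting on quasi-median graphs with an independence property. In particular, we determine the unitary dual, with its topology, of every chamber-transitive universal group of a thick locally finite right-angled building. For the full group of type-preserving automorphisms, it is a disjoint union of unitary duals of parabolic subgroups of the Weyl group.
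\end{abstract}

Throughout, $G$ is a second-countable totally disconnected locally compact group and $\widehat G$ is its unitary dual with the Fell topology. Group representations are continuous and unitary.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Ol'shanskii \cite{Ols} classified the irreducible representations of the automorphism group of a regular tree; see also \cite{FN}. Those in which no edge fixator has a non-zero invariant vector are induced from stabilizers of finite subtrees. The proof rests on a factorization property of fixators, and Amann \cite{Ama} extended it to groups with Tits' independence property.

Semal \cite{Sem} turned this argument into an axiomatic theorem for a non-discrete unimodular group $G$ with a \emph{generic filtration}. This is a basis of identity neighbourhoods made of compact open subgroups, which we may take to be closed under conjugation, such that the chains of members $U\subsetneq U_1\subsetneq\dots\subsetneq U_n$ starting at any given $U$ have bounded length. The largest $n$ is the \emph{depth} of $U$. The depth of a representation is the least depth of a member having a non-zero invariant vector. At depth $l\geq1$ there are three axioms, required for all $U$ of depth $l$.
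\begin{itemize}
\item[(F1)] For every member $V\not\subseteq U$ there is $W$ of depth $l-1$ with $U\subseteq W\subseteq VU$.
\item[(F2)] For every member $V$, the set $\{g\in G\mid g^{-1}Vg\subseteq U\}$ is compact.
\item[(F3)] Every $W\supseteq U$ of depth $l-1$ normalizes $U$.
\end{itemize}
By \cite[Theorem A]{Sem}, under (F1) and (F2) the irreducible representations of depth $l$ are induced from the compact groups $N_G(U)$ and are isolated in $\widehat G$. If (F3) also holds, they are parametrized by explicit representations of the finite groups $N_G(U)/U$. The theorem is applied in \cite{Sem,SemR} to several families of groups acting on trees. These include universal groups of right-angled buildings whose Weyl group is a free product of finite groups and whose local groups are $2$-transitive.

There has been much progress since. For trees, Houdayer and Morando \cite{HM} proved that closed minimal boundary-$2$-transitive groups are uniformly admissible, which settles Nebbia's conjecture. Their method is operator algebraic and does not list the representations. Johnson and Weissman \cite{JW} describe inducing data for cuspidal representations by means of sheaves on the tree. For buildings, Raum and Skalski \cite{RS} studied the right-angled Hecke von Neumann algebras. The closest result to ours is due to Caprace, Lou\'e and Thom \cite[Corollaries B and C]{CLT}. For a group acting properly and Weyl-transitively on a thick locally finite building of any type, they show that the irreducible representations with a non-zero vector fixed by a chamber stabilizer correspond to the irreducible unitary modules of the Iwahori--Hecke algebra.

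To our knowledge, the remaining irreducible representations have not been described for the automorphism group of a general right-angled building, or even of a Bourdon building. Semal's theorem cannot describe them all, whatever filtration is chosen. Indeed, a panel can have infinitely many parallel copies, and we shall see that this produces continuous families of representations without chamber-fixed vectors. Our aim is a version of the theorem which accounts for such families and yields the whole unitary dual.

\subsection{The axiomatic framework}

We index the filtration by a poset and let many subgroups share one index. In the applications, the fixators of parallel sets will share an index.

\begin{definition}
Let $\Lambda$ be a poset without infinite strictly decreasing sequences, on which $G$ acts by order automorphisms. Let $G_a$ denote the stabilizer of $a\in\Lambda$. A \textbf{filtration of $G$ over $\Lambda$} is a family $\cS=(\cS_a)_{a\in\Lambda}$ of non-empty sets of compact open subgroups of $G$ such that $U\leq G_a$ for $U\in\cS_a$, and $g\cS_ag^{-1}=\cS_{ga}$ for $g\in G$. Put $\cS_{<a}=\bigcup_{c<a}\cS_c$.

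We say that $\cS$ \textbf{factorizes at $a$} if, whenever $U\in\cS_a$, $V\in\cS_b$ and $a\not\leq b$, there is $W\in\cS_{<a}$ with
\[W\subseteq VU.\]
\end{definition}

\begin{definition}
A representation of $G$ has \textbf{seed $a$} if it is generated by its $U$-invariant vectors, $U\in\cS_a$, and has no non-zero $W$-invariant vector for any $W\in\cS_{<a}$.

A representation of $G_a$ is \textbf{standard} if it is generated by its $U$-invariant vectors, $U\in\cS_a$, and has no non-zero $(W\cap G_a)$-invariant vector for any $W\in\cS_{<a}$.
\end{definition}

\begin{example}\label{ex:semal}
Let $\Lambda$ be a generic filtration ordered by reverse inclusion, and put $\cS_U=\{U\}$. Then $G_U=N_G(U)$, and (F1) alone implies factorization at every $U$ of depth $l$.
\end{example}

\subsection{Main results and structure of the paper}

Part \ref{part:one} contains the proof of the abstract theorem.

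\begin{theoremletter}\label{thm:A}
Let $\cS$ be a filtration of $G$ over $\Lambda$ which factorizes at $a$.
\begin{enumerate}
\item Induction is an equivalence from the category of standard representations of $G_a$ to the category of representations of $G$ with seed $a$. Its inverse sends $\pi$ to the closed span of the spaces $\cH_\pi^U$, $U\in\cS_a$. On classes of irreducible representations it is a homeomorphism.
\item If a non-zero representation has seed $a$ and seed $b$, then $b\in Ga$.
\item If $G_a$ is compact, every irreducible representation with seed $a$ has a non-zero compactly supported diagonal coefficient, embeds in $L^2(G)$, and is isolated in $\widehat G$.
\item Suppose that $\cS$ factorizes at every point and that $\bigcup_b\cS_b$ is a basis of identity neighbourhoods. Then every representation of $G$ is, in a unique way, a direct sum over the orbits $Gb\subseteq\Lambda$ of representations with seed $b$.
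\end{enumerate}
\end{theoremletter}

This contains \cite[Theorem A]{Sem}, and shows that its bijective correspondence needs neither (F2) nor (F3); see Corollary \ref{cor:semal}. The proof is short and uses the same averaging idea as \cite{Ols,Sem}. Most of the work is in Part \ref{part:two}, where we determine the standard representations of the groups $G_a$ in geometric situations.

Section \ref{sec:qm} concerns a group acting on a locally finite quasi-median graph $X$. This class of graphs includes line graphs of trees, chamber graphs of right-angled buildings and $1$-skeleta of CAT(0) cube complexes. Finite gated sets replace complete finite subtrees, and an \emph{independent level structure} (Definition \ref{def:level}) replaces Tits' property. The poset $\Lambda$ consists of the sets $\hh(S)$ of hyperplanes crossing a finite gated set $S$. The gated sets with $\hh(S)=a$ are the vertices of a quasi-median graph $X_a$. A \emph{coefficient system} on $X_a$ (Definition \ref{def:coef}) is an equivariant family of representations of finite groups, attached to the vertices and cliques and subject only to local conditions.

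\begin{theoremletter}\label{thm:B}
Let $G$ act on a locally finite quasi-median graph with an independent level structure. Every representation of $G$ is uniquely a direct sum, over the orbits $Ga\subseteq\Lambda$, of representations with seed $a$. The latter are induced from $G_a$, and their category is equivalent to that of cuspidal coefficient systems for $G_a$ on $X_a$. The resulting partition of $\widehat G$ consists of open and closed sets.
\end{theoremletter}

In Section \ref{sec:trees} we apply this to the property ${\rm IP}_k$ of \cite{BEW}. For a subtree $\cT$, let $K_\cT$ be the fixator of the $(k-1)$-neighbourhood of $\cT$. A subtree is \emph{complete} if it contains all neighbours of each of its vertices of degree at least two, which are called \emph{interior}.

\begin{theoremletter}\label{thm:C}
Let $T$ be an infinite locally finite tree without leaves, and let $G\leq\Aut(T)$ be any closed subgroup with the property ${\rm IP}_k$.
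\begin{enumerate}
\item The irreducible representations with no non-zero $K_e$-invariant vector for any edge $e$ are exactly the $\Ind_{\Stab_G(\cT)}^G\omega$. Here $\cT$ is a complete finite subtree with an interior vertex, and $\omega$ is an irreducible representation of $\Stab_G(\cT)/K_\cT$ with no non-zero $K_{\mathcal R}$-invariant vector for any maximal proper complete subtree $\mathcal R\subset\cT$. The pair $(\cT,\omega)$ is unique up to conjugation.
\item The other irreducible representations correspond bijectively to the irreducible coefficient systems on the line graph of $T$.
\end{enumerate}
\end{theoremletter}

The corresponding results \cite[Theorems B and C]{Sem} assume that $T$ is semi-regular, that $G$ is unimodular, and that fixators satisfy additional non-degeneracy conditions. They do not treat the representations in (2). We also remove unimodularity and the hypothesis $H_{V_1}$ from the classification given by \cite[Theorem D]{Sem}.

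Section \ref{sec:build} contains the main application. Let $(W,I)$ be a right-angled Coxeter system with $I$ finite and Coxeter matrix $(m_{ij})$. For $L\subseteq I$ put
\[L^\perp=\{j\in I\mid m_{ij}=2\text{ for all }i\in L\}.\]
Let $\Delta$ be the building of type $(W,I)$ whose $i$-panels have $q_i$ chambers, where $3\leq q_i<\infty$. Let $F_i$ be a transitive permutation group of degree $q_i$, and let $G$ be the associated universal group of De Medts, Silva and Struyve \cite{DMSS}. The universal group of a residue of type $J$ is denoted by $\cU_J$.

Let $\cA_i$ be the Hecke algebra of $F_i$ relative to a point stabilizer, a finite-dimensional $C^*$-algebra. For $J\subseteq I$, let $\cA_J$ be the universal unital $C^*$-algebra generated by unital copies of the $\cA_i$, $i\in J$, such that $\cA_i$ and $\cA_j$ commute when $m_{ij}=2$.

For a finite gated set of chambers $S$, let $L(S)$ be the set of types of the panels contained in $S$, and put $J(S)=L(S)^\perp$. A representation of the finite group $Q_S=\Stab_G(S)/\Fix_G(S)$ is \emph{cuspidal} if no maximal proper gated subset of $S$ has a fixator with a non-zero invariant vector. We shall see that the open subgroup $G_{\hh(S)}$ maps onto $Q_S\times\cU_{J(S)}$.

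\begin{theoremletter}\label{thm:D}
Let $G$ be a universal group as above. Let $S$ run over representatives of the $G$-orbits of finite gated sets, and $\omega$ over the classes of cuspidal irreducible representations of $Q_S$.
\begin{enumerate}
\item The irreducible representations of $G$ are, without repetition, the
\[\Ind_{G_{\hh(S)}}^G(\omega\otimes\tau),\]
where $\tau\in\widehat{\cU_{J(S)}}$ has a non-zero vector fixed by a chamber stabilizer.
\item These $\tau$ correspond bijectively to the irreducible representations $\rho$ of $\cA_{J(S)}$. The resulting bijection
\[\widehat G\;\cong\;\bigsqcup_{(S,\omega)}\widehat{\cA_{J(S)}}\]
is a homeomorphism, and $C^*(G)$ is Morita equivalent to $\bigoplus_{(S,\omega)}\cA_{J(S)}$.
\item The representation attached to $(S,\omega,\rho)$ is admissible if and only if $\rho$ is finite-dimensional.
\end{enumerate}
\end{theoremletter}

\begin{corollaryletter}\label{cor:E}
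Suppose that all $F_i$ are $2$-transitive, as is the case for the full group of type-preserving automorphisms of $\Delta$. Then $\widehat G$ is homeomorphic to $\bigsqcup_{(S,\omega)}\widehat{W_{J(S)}}$, and every $S$ contributes. The subsets $J(S)$ which occur are exactly the $L^\perp$ with $L\subseteq I$.
\end{corollaryletter}

\begin{remark}
In Corollary \ref{cor:E}, the component where $S$ is a single chamber is $\widehat W$. That component is due to \cite{CLT}, together with the isomorphism between a right-angled Hecke algebra and $\C[W]$ from \cite{CKL}. Our contribution is all the other components, and the case of local groups which are not $2$-transitive. Unlike \cite{CLT}, we say nothing about buildings which are not right-angled. By Thoma's theorem $W$ is not of type I unless it is virtually abelian, so in general one cannot expect to replace $\widehat W$ by a list.
\end{remark}

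Finally, Section \ref{sec:davis} shows that Theorem \ref{thm:B} applies to the automorphism group of the Davis complex of every finitely generated right-angled Coxeter group.

\part{Factorization over a poset}\label{part:one}

\section{Proof of Theorem \ref{thm:A}}

\subsection{Direct consequences of the factorization}

For a compact open subgroup $U$, let $p_U\in C^*(G)$ be its normalized characteristic function. In any representation it acts as the orthogonal projection onto the $U$-invariant vectors.

\begin{lemma}\label{lem:average}
If $U,V,W$ are compact open subgroups with $W\subseteq VU$, then $p_Vp_U=p_Vp_Wp_U$.
\end{lemma}
\begin{proof}
We have $p_Vwp_U=p_Vp_U$ for every $w\in VU$. Integrate over $w\in W$.
\end{proof}

Fix a filtration $\cS$ over $\Lambda$ and a representation $(\pi,\cH)$ of $G$. Let $\cH_{<a}$ be the closed span of the spaces $\cH^W$ with $W\in\cS_{<a}$. Define $\cH_{\leq a}$ in the same way using $\cS_{<a}\cup\cS_a$, and put
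\[\cH_a=\cH_{\leq a}\ominus\cH_{<a}.\]
Then $\pi(g)\cH_a=\cH_{ga}$, so $\cH_a$ is $G_a$-invariant.

\begin{lemma}\label{lem:orth}
Suppose that $\cS$ factorizes at $a$.
\begin{enumerate}
\item If $a\not\leq b$, then $\cH_a\perp\cH_{\leq b}$.
\item The spaces $\cH_b$, $b\in Ga$, are pairwise orthogonal. Their sum is equivalent to $\Ind_{G_a}^G\cH_a$.
\item The representation of $G_a$ on $\cH_a$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
The orthogonal projection onto $\cH_a$ kills $\cH_{<a}$ and commutes with $G_a$, which contains every $U\in\cS_a$. Hence $\cH_a$ is the closed span of the spaces $\cH_a^U$, $U\in\cS_a$.

Let $\xi\in\cH_a^U$, and let $V\in\cS_{b'}$ with $b'\leq b$. If $a\not\leq b$, then $a\not\leq b'$, so some $W\in\cS_{<a}$ lies in $VU$. By Lemma \ref{lem:average}, $p_V\xi=p_Vp_W\xi=0$. This proves (1).

The filtration factorizes at every point of $Ga$. For distinct $b,b'\in Ga$ we have $b\not\leq b'$ or $b'\not\leq b$, so (1) gives $\cH_b\perp\cH_{b'}$. As $G_a$ is open, the orthogonal sum $\bigoplus_{gG_a}\pi(g)\cH_a$ is the induced representation. This proves (2).

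Finally, let $W\in\cS_{<a}$ and let $\xi\in\cH_a$ be fixed by $W\cap G_a$. By (2), the function $\langle\pi(\cdot)\xi,\xi\rangle$ vanishes outside $G_a$. Therefore
\[0=\langle p_W\xi,\xi\rangle=[W:W\cap G_a]^{-1}\|\xi\|^2,\]
and $\xi=0$.
\end{proof}

\subsection{The correspondence of Theorem \ref{thm:A}}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(1) Let $\pi$ have seed $a$. Then $\cH_{<a}=0$, so $\cH_a$ is the closed span of the $\cH^U$, $U\in\cS_a$, and it generates $\pi$. By Lemma \ref{lem:orth}, it is standard and $\pi\cong\Ind_{G_a}^G\cH_a$.

Conversely, let $\sigma$ be standard and let $\pi=\Ind_{G_a}^G\sigma$ act on $\cH=\bigoplus_{gG_a}\pi(g)\cH_\sigma$. Clearly $\cH_\sigma\subseteq\cH_{\leq a}$. For $W\in\cS_{<a}$, the projection of $\cH^W$ to $\cH_\sigma$ consists of $(W\cap G_a)$-invariant vectors, so it is zero. Thus $\cH_\sigma\subseteq\cH_a$. The translates of $\cH_a$ are pairwise orthogonal and those of $\cH_\sigma$ span $\cH$, so $\cH_\sigma=\cH_a$. Lemma \ref{lem:orth}(1) now shows that
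\begin{equation}\label{eq:support}
\cH_{\leq b}\neq0\quad\Longrightarrow\quad ga\leq b\text{ for some }g\in G.
\end{equation}
We never have $ga<a$, because the sequence $(g^na)$ would be strictly decreasing. Hence $\cH_{<a}=0$ and $\pi$ has seed $a$. An intertwiner between representations with seed $a$ preserves the spaces $\cH_a$ and is induced from its restriction to them. So we have an equivalence of categories.

For the topological assertion, it suffices to show that for standard $\sigma,\sigma'$, with induced representations $\pi,\pi'$, the weak containments $\sigma\prec\sigma'$ and $\pi\prec\pi'$ are equivalent. Induction preserves weak containment. Suppose that $\pi\prec\pi'$, so that the same holds for their restrictions to $G_a$. Let $f\in C^*(G_a)$ satisfy $\sigma'(f)=0$, and let $U\in\cS_a$. Since $\cH_{\pi'}^U\subseteq\cH_{\sigma'}$, we have $\pi'(fp_U)=0$, whence $\pi(fp_U)=0$. Thus $\sigma(f)$ kills every $\cH_\sigma^U$, and $\sigma(f)=0$.

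(2) By \eqref{eq:support}, $ga\leq b$ for some $g$. Since $\cH_{ga}\neq0$ and $\cH_{<b}=0$, we must have $ga=b$.

(3) Let $\sigma$ be irreducible and standard, and let $\pi=\Ind_{G_a}^G\sigma$. The coefficients of vectors of $\cH_\sigma$ are supported in $G_a$. As $\sigma$ embeds in $L^2(G_a)$, the representation $\pi$ embeds in $L^2(G)$. The set of $\pi'\in\widehat G$ whose restriction to the compact open subgroup $G_a$ contains $\sigma$ is open. Let $\pi'$ be in this set and let $E$ be a copy of $\sigma$ in $\pi'$. For $W\in\cS_{<a}$ we have $p_WE=p_Wp_{W\cap G_a}E=0$, so $E\subseteq(\cH_{\pi'})_a$. By Lemma \ref{lem:orth}(2), $\pi'$ contains $\pi$. The open set is therefore $\{\pi\}$.

(4) By Lemma \ref{lem:orth}(1), all the spaces $\cH_b$ are pairwise orthogonal. Well-founded induction gives $\cH_{\leq b}=\bigoplus_{c\leq b}\cH_c$. The union of the $\cH_{\leq b}$ is dense, because the members of $\cS$ form a basis of identity neighbourhoods. Hence $\cH=\bigoplus_b\cH_b$. By Lemma \ref{lem:orth} and (1), the sum over an orbit $Gb$ has seed $b$. For a subrepresentation $\cH'$ we have $\cH'_b\subseteq\cH_b$, so every subrepresentation with seed $b$ lies in this sum. This gives uniqueness.
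\end{proof}

\subsection{Generic filtrations}

\begin{corollary}\label{cor:semal}
Suppose that a generic filtration satisfies {\rm(F1)} at depth $l$. The irreducible representations of depth $l$ are exactly the $\Ind_{N_G(U)}^G\omega$, where $U$ has depth $l$ and $\omega$ is an irreducible representation of the discrete group $N_G(U)/U$ with no non-zero $N_W(U)/U$-invariant vector for any $W\supseteq U$ of depth $l-1$. The pair $(U,\omega)$ is unique up to conjugation.
\end{corollary}
\begin{proof}
Use Example \ref{ex:semal}. An irreducible representation of depth $l$ has a seed $U$ of depth $l$, since members properly containing $U$ have smaller depth. Conversely, if $U$ has depth $l$, then \eqref{eq:support} shows that a non-zero representation with seed $U$ has depth $l$. A representation of $N_G(U)$ is generated by its $U$-invariant vectors exactly when it is trivial on $U$. By (F1), every member $V\supsetneq U$ contains some $W\supseteq U$ of depth $l-1$. So the stated condition on $\omega$ means that it is standard, and Theorem \ref{thm:A} applies.
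\end{proof}

Under (F3) we have $N_W(U)=W$, and under (F2) Theorem \ref{thm:A}(3) applies. This recovers all the conclusions of \cite[Theorem A]{Sem}.

\part{Applications}\label{part:two}

\section{Groups acting on quasi-median graphs}\label{sec:qm}

This section proves Theorem \ref{thm:B}. We build a filtration which factorizes everywhere, and then describe its standard representations by local data.

\subsection{Preliminaries}

We identify induced subgraphs with their vertex sets. A connected graph is \textbf{quasi-median} if it has no induced $K_{2,3}$, no induced $K_4$ minus an edge, and satisfies the following two conditions for all distinct vertices $y,y'$ at the same distance $n$ from a vertex $x$.
\begin{itemize}
\item Triangle condition: if $y,y'$ are adjacent, they have a common neighbour at distance $n-1$ from $x$.
\item Quadrangle condition: if $y,y'$ have a common neighbour at distance $n+1$ from $x$, they also have one at distance $n-1$.
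\end{itemize}

Let $X$ be a locally finite quasi-median graph. A \textbf{clique} is a maximal complete subgraph with at least two vertices. A \textbf{hyperplane} is a class of edges for the equivalence relation generated by lying in a common clique and by being opposite in an induced square. Its \textbf{carrier} is the set of endpoints of its edges. Its \textbf{sectors} are the components left after deleting its edges. It \textbf{separates} two sets which lie in distinct sectors, and \textbf{crosses} a set which meets more than one sector. We write $\hh(S)$ for the set of hyperplanes crossing $S$.

A non-empty set $S$ is \textbf{gated} if for each vertex $x$ there is a vertex $\proj_Sx\in S$ which lies on a geodesic from $x$ to every vertex of $S$. Gated sets are convex. We use the following facts from \cite[Section 2]{Gen}; see also \cite[Section 2]{AGM}.
\begin{itemize}
\item[(Q1)] Cliques, sectors and carriers are gated. The carrier of a hyperplane $t$ is a product graph $C\times F$. The cliques of $t$ are the sets $C\times\{f\}$, and the sectors of $t$ correspond bijectively to their traces $\{c\}\times F$.
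\item[(Q2)] The distance between two vertices is the number of hyperplanes separating them.
\item[(Q3)] If $S$ is gated, a hyperplane separating $x$ from $\proj_Sx$ separates $x$ from $S$.
\item[(Q4)] A non-empty intersection of gated sets is gated. Finitely many pairwise intersecting gated sets have a common vertex. A gated subgraph is quasi-median, and its gated subsets are gated in $X$.
\item[(Q5)] A non-empty set and its gated hull are crossed by the same hyperplanes. In particular, the gated hull of a finite set is finite.
\end{itemize}

If $t$ crosses a gated set $S$, then by (Q3) the map $\proj_S$ preserves each sector of $t$. It follows that $S$ meets every sector of $t$, and contains every clique of $t$ that it meets. Also by (Q3), if $P\subsetneq S$ are gated, then $\hh(P)\subsetneq\hh(S)$.

A \textbf{face} of a finite gated set is a maximal proper gated subset. A single vertex has no face.

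\begin{lemma}\label{lem:face}
Let $S$ be a finite gated set.
\begin{enumerate}
\item If $P$ is a face of $S$, exactly one hyperplane $t$ crosses $S$ but not $P$. Its sector $A$ containing $P$ satisfies $P=S\cap A$ and $A=\proj_S^{-1}(P)$. The set $S$ is the union of $P$ and the cliques of $t$ meeting $P$.
\item If $S'$ is gated and $\hh(S)\not\subseteq\hh(S')$, then $S$ has a face whose sector $A$ contains $S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t\in\hh(S)\setminus\hh(P)$ and let $A$ be its sector containing $P$. By maximality $S\cap A=P$. Every edge from $P$ to $S\setminus P$ therefore belongs to $t$, so $t$ is unique. As $\proj_S$ preserves the sectors of $t$, we have $A=\proj_S^{-1}(P)$. By (Q2) and (Q3), each $x\in S\setminus P$ is joined to $\proj_Px$ by an edge of $t$. The last assertion follows.

(2) Let $u\in\hh(S)\setminus\hh(S')$ and let $B$ be its sector containing $S'$. Then $S\cap B$ is a proper gated subset of $S$ containing $\proj_S(S')$. By (1), any face containing $S\cap B$ will do.
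\end{proof}

Two hyperplanes are \textbf{transverse} if each sector of one meets each sector of the other. For a finite gated set $S$ and $a=\hh(S)$, let $a^\perp$ be the set of hyperplanes transverse to all members of $a$. Let $X_a$ be the graph whose vertices are the gated sets $S'$ with $\hh(S')=a$, two of them being adjacent when they are at distance one in $X$. The next lemma is the analogue of the familiar product decomposition of parallel sets in CAT(0) cube complexes.

\begin{lemma}\label{lem:parallel}
Let $Z$ be the set of vertices $z$ such that all hyperplanes separating $z$ from $S$ lie in $a^\perp$. Then $Z$ is gated. There are a gated set $Y$ and a graph isomorphism $Z\cong S\times Y$ under which the members of $X_a$ are exactly the slices $S\times\{y\}$. In particular, $X_a\cong Y$ is locally finite and quasi-median.
\end{lemma}
\begin{proof}
Fix $o\in S$ and put $Y=\{z\in Z\mid\proj_Sz=o\}$. Both $Z$ and $Y$ are intersections of sectors, so they are gated.

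Let $s\in S$ and $z\in Z$, and let $b\subseteq a^\perp$ be the finite set of hyperplanes separating $z$ from $S$. The gated hull $H\subseteq Z$ of $S\cup\{z\}$ satisfies $\hh(H)=a\cup b$. Consider $H$, the sectors containing $s$ of the members of $a$, and the sectors containing $z$ of the members of $b$. These sets intersect pairwise, so they have a common vertex $m(s,z)$. This vertex is in the same sector as $s$ for each hyperplane of $a$, and in the same sector as $z$ for every other hyperplane.

By (Q2), the map $m\colon S\times Y\to Z$ is isometric. It is onto, since $z=m(\proj_Sz,m(o,z))$. Each slice is gated in $Z$, hence in $X$, and is crossed exactly by $a$.

Conversely, let $S'\in X_a$ and let $u$ separate a vertex of $S'$ from $S$. Then $u\notin a$, so $u$ separates $S'$ from $S$. Each sector of a member of $a$ meets both $S$ and $S'$. It is thus a gated set crossed by $u$, and meets all sectors of $u$. Hence $u\in a^\perp$, and $S'\subseteq Z$. As $\hh(S')=a$, the set $S'$ lies in a single slice and cannot be a proper subset of it.
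\end{proof}

\subsection{Factorization of the filtration}

\begin{definition}\label{def:level}
Let $G$ act on $X$ with compact open vertex stabilizers. A \textbf{level structure} is a family $(K_x)_{x\in X}$ of compact open subgroups such that $gK_xg^{-1}=K_{gx}$, and $K_x$ fixes $x$ and stabilizes each clique containing $x$. For $B\subseteq X$ put $K_B=\bigcap_{x\in B}K_x$.

The level structure is \textbf{independent} if $K_X=\{1\}$ and
\begin{equation}\label{eq:indep}
K_P=K_AK_S
\end{equation}
whenever $P$ is a face of a finite gated set $S$, with sector $A$ as in Lemma \ref{lem:face}.
\end{definition}

Fix an independent level structure. For a finite gated set $S$, the group $Q_S=\Stab_G(S)/K_S$ is finite. By Lemma \ref{lem:face}(1), $K_P\leq\Stab_G(S)$ for each face $P$. A representation of $Q_S$ is \textbf{cuspidal} if it has no non-zero $K_P/K_S$-invariant vector for any face $P$.

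Let $\Lambda=\{\hh(S)\mid S\text{ finite and gated}\}$, ordered by inclusion, and put
\[\cS_a=\{K_S\mid S\in X_a\}.\]
This is a filtration of $G$ over $\Lambda$. Its members form a basis of identity neighbourhoods, by (Q5), compactness and $K_X=\{1\}$.

\begin{proposition}\label{prop:fact}
The filtration $\cS$ factorizes at every $a\in\Lambda$. Moreover:
\begin{enumerate}
\item In any representation of $G$, and for $S\in X_a$, the space $\cH_a^{K_S}$ is the largest cuspidal subrepresentation of $\cH^{K_S}$.
\item A representation $\sigma$ of $G_a$ is standard if and only if the spaces $\cH_\sigma^{K_S}$, $S\in X_a$, are cuspidal and generate $\sigma$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S\in X_a$ and $S'\in X_b$ with $a\not\subseteq b$. Lemma \ref{lem:face}(2) and \eqref{eq:indep} give a face $P$ of $S$ with
\begin{equation}\label{eq:facefact}
K_P=K_AK_S\subseteq K_{S'}K_S.
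\end{equation}
Since $\hh(P)\subsetneq a$, this is the required factorization.

The largest cuspidal subrepresentation of $\cH^{K_S}$ consists of the vectors killed by $p_{K_P}$ for all faces $P$. It clearly contains $\cH_a^{K_S}$. By \eqref{eq:facefact} and Lemma \ref{lem:average}, it is orthogonal to $\cH_{<a}$. This proves (1).

In (2) the condition is necessary, because each $K_P$ belongs to $\cS_{<a}$ and is contained in $G_a$. If it holds, apply (1) to $\Ind_{G_a}^G\sigma$ to get $\cH_\sigma\subseteq\cH_a$. Then $\sigma$ is standard by Lemma \ref{lem:orth}(3).
\end{proof}

Call a level structure \textbf{convex} if $K_y\subseteq K_xK_z$ whenever $y,z$ are adjacent and $d(x,y)<d(x,z)$. Write $p_x=p_{K_x}$. For a convex level structure, Lemma \ref{lem:average} and induction give
\begin{equation}\label{eq:markov}
p_{x_0}p_{x_n}=p_{x_0}p_{x_1}\cdots p_{x_n}\qquad\text{for every geodesic }x_0,\dots,x_n.
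\end{equation}

\begin{lemma}\label{lem:convex}
For each $a\in\Lambda$, the family $(K_S)_{S\in X_a}$ is a convex level structure for the action of $G_a$ on $X_a$.
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:parallel} and write $S_y=S\times\{y\}$. Let $C$ be a clique of $Y$ containing $y$. The set $R=S\times C$ is finite and gated, and is crossed by exactly one more hyperplane than $S_y$. So $S_y$ is a face of $R$, and $K_{S_y}$ stabilizes $R$. Thus we have a level structure.

If $z\in C$ and $d(x,y)<d(x,z)$, then $\proj_Cx=y$, so $\proj_R(S_x)=S_y$. Hence $S_x$ lies in the sector $A$ of this face, and $K_{S_y}=K_AK_R\subseteq K_{S_x}K_{S_z}$.
\end{proof}

\subsection{Coefficient systems}

In this subsection $G$ acts on $X$ with a convex level structure, not necessarily independent. The following is a unitary version of the coefficient systems of Schneider and Stuhler \cite{SS}. Convexity conditions like ours appear in \cite{MS,JW}.

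\begin{definition}\label{def:coef}
A \textbf{coefficient system} consists of Hilbert spaces $E_x$ and $E_C$ for the vertices and cliques of $X$, isometries $\iota_{C,x}\colon E_x\to E_C$ for $x\in C$, and an action of $G$ by unitaries $E_x\to E_{gx}$ and $E_C\to E_{gC}$ commuting with the isometries. For adjacent $x,y$ in a clique $C$, put $k(x,y)=\iota_{C,x}^*\iota_{C,y}$. We require:
\begin{itemize}
\item[(C1)] The group $K_x$ acts trivially on $E_x$, the image of $\iota_{C,x}$ is $E_C^{K_x}$, and $E_C$ is the closed span of these images for $x\in C$.
\item[(C2)] If $x,y,z$ and $x,y',z$ are geodesics, then $k(x,y)k(y,z)=k(x,y')k(y',z)$.
\end{itemize}
A morphism is a uniformly bounded equivariant family of operators commuting with the isometries. A non-zero system is \textbf{irreducible} if its endomorphisms are scalar.
\end{definition}

By (C1), the stabilizers of $x$ and $C$ act on $E_x$ and $E_C$ through finite quotients. A representation $\cH$ of $G$ gives a coefficient system with $E_x=\cH^{K_x}$ and $E_C=\overline{\sum_{x\in C}E_x}$. Here (C2) follows from \eqref{eq:markov}.

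\begin{theorem}\label{thm:coef}
This construction is an equivalence from the category of representations of $G$ generated by their $K_x$-invariant vectors, $x\in X$, to the category of coefficient systems.
\end{theorem}

Fix a coefficient system. For a geodesic $x=x_0,\dots,x_n=z$, put
\[k(x,z)=k(x_0,x_1)\cdots k(x_{n-1},x_n)\colon E_z\to E_x,\]
with $k(x,x)=1$. This is independent of the geodesic, by induction on $n$. Indeed, suppose that two geodesics have distinct penultimate vertices $y,y'$. The quadrangle condition gives a common neighbour $w$ of $y,y'$ with $d(x,w)=n-2$, and (C2) applies to $w,y,z$ and $w,y',z$. Note that $k(z,x)=k(x,z)^*$.

For $B\subseteq X$, let $\cE_B$ be the algebraic direct sum of the $E_x$, $x\in B$. Define a $G$-invariant Hermitian form on $\cE_X$ by
\[(v\,|\,w)=\langle k(y,x)v,w\rangle\qquad(v\in E_x,\ w\in E_y).\]
The main point is its positivity. Related positivity theorems are known for Coxeter groups \cite{BS}, for graph products \cite{Atk}, and for Iwahori--Hecke modules on buildings \cite{CLT}. The last of these also makes use of gate projections.

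\begin{lemma}\label{lem:positive}
The form $(\cdot\,|\,\cdot)$ is positive semi-definite.
\end{lemma}
\begin{proof}
For a gated set $Z$, define $\Pi_Z\colon\cE_X\to\cE_Z$ by $\Pi_Zv=k(\proj_Zx,x)v$ for $v\in E_x$. The gate property gives
\begin{equation}\label{eq:gate}
(v\,|\,w)=(\Pi_Zv\,|\,w)\qquad(v\in\cE_X,\ w\in\cE_Z).
\end{equation}
By (Q5), it suffices to prove positivity on $\cE_S$ for $S$ finite and gated. We argue by induction on $|S|$, the case $|S|=1$ being clear. Let $t$ cross $S$. By induction, the form is positive on $\cE_{S\cap A}$ for every sector $A$ of $t$.

Let $Z$ be the intersection of $S$ with the carrier of $t$. It is gated and is a union of cliques of $t$, so $Z=C\times F'$ with $F'\subseteq F$ in the notation of (Q1). The form on $\cE_Z$ has operator matrix $M=(k(z,z'))_{z,z'\in Z}$. Let $M_1$ be obtained from $M$ by keeping only the entries for which $z,z'$ have the same $F'$-coordinate. Let $M_2$ be obtained by keeping only those for which they have the same $C$-coordinate.

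The diagonal blocks of $M_1$ are positive, since they are Gram matrices in the Hilbert spaces attached to cliques. Those of $M_2$ are positive, since each $\{c\}\times F'$ lies in some $S\cap A$. Both $(c',f)$ and $(c,f')$ lie on geodesics from $(c,f)$ to $(c',f')$, so
\[M=M_1M_2=M_2M_1.\]
A product of commuting positive operators is positive. Hence the form is positive on $\cE_Z$.

Now write $v\in\cE_S$ as $\sum_Av_A$ with $v_A\in\cE_{S\cap A}$, and put $u_A=v_A-\Pi_Zv_A$. Since $t$ crosses $Z$, we have $u_A\in\cE_{S\cap A}$. By \eqref{eq:gate}, $u_A$ is orthogonal to $\cE_Z$.

If $x\in S\setminus A$, a geodesic from $x$ to $\proj_{S\cap A}x$ stays in $S$ and enters $A$ at its last step. So $\proj_{S\cap A}x\in Z$. For $A'\neq A$ we thus have $\Pi_{S\cap A}u_{A'}\in\cE_Z$, and
\[(u_{A'}\,|\,u_A)=(\Pi_{S\cap A}u_{A'}\,|\,u_A)=0.\]
Consequently $(v\,|\,v)=(\Pi_Zv\,|\,\Pi_Zv)+\sum_A(u_A\,|\,u_A)\geq0$.
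\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
Given a coefficient system, let $\cH$ be the Hausdorff completion of $\cE_X$. Each $E_x$ embeds isometrically in $\cH$ and is fixed pointwise by the open subgroup $K_x$. So $G$ acts continuously and unitarily on $\cH$. The closed span of the $E_x$, $x\in C$, is equivariantly identified with $E_C$.

We claim that $p_xE_z\subseteq E_x$ for all $x,z$. If $x$ and $z$ lie in a clique $C$, then $p_xE_z\subseteq E_C^{K_x}=E_x$ by (C1). The general case follows from \eqref{eq:markov}. Hence $\cH^{K_x}=E_x$, and the coefficient system of $\cH$ is the given one. If the system comes from a representation generated by its $K_x$-invariant vectors, then \eqref{eq:markov} shows that the summation map identifies $\cH$ with that representation.

It remains to extend a morphism $\phi\colon E\to E'$ to the completions. The projection $\iota_{C,x}\iota_{C,x}^*$ is the average over $K_x$, so it commutes with $\phi$. It follows that $\phi_xk(x,y)=k'(x,y)\phi_y$ for all $x,y$. Let $M,M'$ be the matrices of the two forms on a finite set of vertices, and let $\Phi=\bigoplus\phi_x$. Then $M'\Phi=\Phi M$, so $M'^{1/2}\Phi=\Phi M^{1/2}$. Therefore
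\[(\Phi v\,|\,\Phi v)\leq\sup_x\|\phi_x\|^2\,(v\,|\,v),\]
and $\phi$ extends uniquely to a bounded intertwiner.
\end{proof}

Return to an independent level structure. A coefficient system for $G_a$ on $X_a$ is \textbf{cuspidal} if $E_S$ is a cuspidal representation of $Q_S$ for every vertex $S\in X_a$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:fact} and Theorem \ref{thm:A}, representations decompose as stated, and those with seed $a$ correspond to the standard representations of $G_a$. By Lemma \ref{lem:convex}, Theorem \ref{thm:coef} and Proposition \ref{prop:fact}(2), these correspond to the cuspidal coefficient systems on $X_a$.

Let $e_S\in\C[Q_S]\subseteq C^*(G)$ be the central projection of $\C[Q_S]$ onto its cuspidal part. By Proposition \ref{prop:fact}(1), an irreducible $\pi$ has seed $a$ if and only if $\pi(e_S)\neq0$ for some $S\in X_a$. This is an open condition. Finally, the members of a partition into open sets are closed.
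\end{proof}

\section{Groups of automorphisms of trees}\label{sec:trees}

\subsection{Preliminaries}

Let $T$ be a locally finite tree with at least one edge, and let $G\leq\Aut(T)$ be closed. For adjacent vertices $v,w$, let $T(w,v)$ be the set of vertices closer to $w$ than to $v$. Write $e^{(r)}$ for the $r$-neighbourhood of an edge $e$. The property ${\rm IP}_k$ requires that, for every edge $e=\{v,w\}$,
\[\Fix_G(e^{(k-1)})=\Fix_G\big(T(w,v)\cup e^{(k-1)}\big)\,\Fix_G\big(T(v,w)\cup e^{(k-1)}\big).\]
In this case we let $X$ be the line graph of $T$, and put $K_e=\Fix_G(e^{(k-1)})$.

If $G$ preserves both parts of the bipartition $V_0\sqcup V_1$ of $T$, the property ${\rm IP}_{V_1}$ of \cite{Sem} requires that, for every $w\in V_1$,
\[\Fix_G(B(w,1))=\prod_{v\sim w}\Fix_G(T(w,v)).\]
In this case we let $X$ have vertex set $V_1$, with two vertices adjacent when they are at distance two in $T$, and put $K_w=\Fix_G(B(w,1))$.

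In both cases $X$ is a tree of cliques, hence is quasi-median, and we have a level structure. Each hyperplane consists of a single clique, formed by the edges at a vertex $v$ of $T$ or by the neighbours of a vertex $v\in V_0$. Its sectors correspond to the components of $T\setminus\{v\}$. The gated sets are the vertices and the connected unions of cliques.

\subsection{Factorization of the filtrations}

\begin{proposition}\label{prop:trees}
Both level structures are independent.
\end{proposition}
\begin{proof}
Clearly $K_X=\{1\}$. Let $P$ be a face of $S$ with sector $A$. Then $S=P\cup C$, where $C$ is the clique of a vertex $v$ of $T$, and $P\cap C$ is a single vertex $x$ of $X$. It suffices to prove that $K_x\subseteq K_AK_C$. Indeed, if $g\in K_P$ is written as $g_1g_2$ accordingly, then $g_2=g_1^{-1}g\in K_P\cap K_C=K_S$.

For ${\rm IP}_k$, we have $x=e=\{v,w\}$. The $(k-1)$-neighbourhoods of the edges in $A$ lie in $T(w,v)\cup e^{(k-1)}$, and those of the edges in $C$ lie in $T(v,w)\cup e^{(k-1)}$. So the two factors of $K_e$ lie in $K_A$ and $K_C$ respectively.

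For ${\rm IP}_{V_1}$, we have $x=w\in V_1$. The factors of $K_w$ commute. The factor $\Fix_G(T(w,v))$ lies in $K_A$. All the others fix $T(v,w)\cup B(w,1)$, so they lie in $K_C$.
\end{proof}

For $a\neq\varnothing$, the graph $X_a$ has a single vertex $S$, namely the union of the cliques in $a$. Thus $G_a=\Stab_G(S)$ is compact, and a cuspidal coefficient system on $X_a$ is just a cuspidal representation of $Q_S$. Theorem \ref{thm:B} therefore gives the following.

\begin{corollary}\label{cor:trees}
In both cases, the irreducible representations with a non-zero $K_x$-invariant vector for some $x\in X$ correspond to the irreducible coefficient systems on $X$. The others are the $\Ind_{\Stab_G(S)}^G\omega$, where $S$ is a finite gated set with $|S|>1$ and $\omega\in\widehat{Q_S}$ is cuspidal. The pair $(S,\omega)$ is unique up to conjugation.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:C}]
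The finite gated sets with more than one vertex in the line graph are the edge sets of the complete finite subtrees with an interior vertex. Their faces correspond to the maximal proper complete subtrees. Apply Corollary \ref{cor:trees}.
\end{proof}

Geodesics in $X$ are unique here, so (C2) is vacuous. The systems in Theorem \ref{thm:C}(2) are simply equivariant families of Hilbert spaces $E_e$, $E_v$ with unitaries $E_e\cong E_v^{K_e}$ for $v\in e$, whose images generate $E_v$.

\section{Universal groups of right-angled buildings}\label{sec:build}

We now prove Theorem \ref{thm:D} and Corollary \ref{cor:E}, keeping the notation of the introduction.

\subsection{Preliminaries}

The building $\Delta$ is determined by $(W,I)$ and $(q_i)$ \cite{HP03}. Its chamber graph $X$ is the Cayley graph of a graph product of groups of orders $q_i$, with respect to the union of these groups. It is quasi-median \cite[Section 8.1]{Gen}, and we use the following dictionary; see also \cite{Cap}.
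\begin{itemize}
\item Cliques are panels. Every induced square lies in a residue of type $\{i,j\}$ with $m_{ij}=2$.
\item Hyperplanes are parallel classes of panels, so each has a type. The hyperplane of the $i$-panel of a chamber $c$ has as carrier the residue $R_{\{i\}\cup\{i\}^\perp}(c)$. Its sector containing $c$ meets this carrier in $R_{\{i\}^\perp}(c)$.
\item Residues are gated, and $R_{L\cup J}(c)\cong R_L(c)\times R_J(c)$ when $J\subseteq L^\perp$.
\end{itemize}

Let $F_i$ act on the set $\Omega_i$. A \emph{legal colouring} is a family of maps $h_i\colon X\to\Omega_i$ such that $h_i$ is bijective on $i$-panels and constant on $j$-panels for $j\neq i$. The \emph{local action} of a type-preserving automorphism $g$ at an $i$-panel $C$ is
\[\lambda(g,C)=h_i\circ g\circ(h_i|_C)^{-1}\in\Sym(\Omega_i).\]
It depends only on the hyperplane of $C$, because $h_i$ is constant on $\{i\}^\perp$-residues. The universal group $G$ consists of the $g$ with $\lambda(g,C)\in F_i$ for all $i$ and all $i$-panels $C$. The groups $\cU_J$ are defined with the restricted colourings. We use the following consequence of \cite[Proposition 2.44]{DMSS}.
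\begin{itemize}
\item[($*$)] If $f_i\in F_i$ and the chambers $c,c'$ satisfy $f_ih_i(c)=h_i(c')$ for all $i$, then some $g\in G$ satisfies $gc=c'$ and $h_i\circ g=f_i\circ h_i$ for all $i$.
\end{itemize}
In particular $G$ is chamber-transitive. We take the level structure $K_c=\Stab_G(c)$, so that $K_S=\Fix_G(S)$.

\subsection{Factorization of the filtration}

The first lemma is a standard construction, compare \cite{Cap,DMSS}.

\begin{lemma}\label{lem:root}
Let $C$ be an $i$-panel, let $c\in C$, and let $A$ be the sector containing $c$ of the hyperplane of $C$. If $f\in F_i$ fixes $h_i(c)$, there is $r\in K_A$ with $\lambda(r,C)=f$.
\end{lemma}
\begin{proof}
Apply ($*$) with $c'=c$, $f_i=f$ and $f_j=1$ for $j\neq i$. The resulting $g$ preserves $A$ and fixes $R_{\{i\}^\perp}(c)$ pointwise. Let $r$ be the permutation of $X$ equal to the identity on $A$ and to $g$ elsewhere. A panel not contained in $A$ can meet $A$ only inside $R_{\{i\}^\perp}(c)$. So on each panel $r$ agrees with the identity or with $g$, and similarly for $r^{-1}$. Hence $r\in G$, and $r$ agrees with $g$ on $C$.
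\end{proof}

\begin{proposition}\label{prop:extend}
The level structure is independent. For every residue $R$ of type $M$, the restriction map $\Stab_G(R)\to\cU_M$ is onto.
\end{proposition}
\begin{proof}
Let $S\subseteq R$ be finite and gated, and let $P$ be a face with hyperplane $t$ and sector $A$. Let $g\in\cU_M$ fix $P$ pointwise. Then $g$ stabilizes each panel of $t$ meeting $P$, and has the same local action at all of them. Lemma \ref{lem:root} gives $r\in K_A$ with this local action at $t$. By Lemma \ref{lem:face}(1), $r$ and $g$ agree on $S$. Taking $R=X$ proves \eqref{eq:indep}.

The group $\Stab_G(R)$ is transitive on $R$. So it suffices to extend an element $g\in\cU_M$ fixing a chamber $c$. Given a finite gated set $S$ with $c\in S\subseteq R$, choose a chain $\{c\}=S_0\subset\dots\subset S_n=S$ in which each term is a face of the next. Applying the first paragraph successively, we find an element of $K_c$ which agrees with $g$ on $S$. By (Q5) and the compactness of $K_c$, some element of $K_c$ agrees with $g$ on $R$.
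\end{proof}

Fix a finite gated set $S$ and a chamber $c\in S$. Put $a=\hh(S)$, $L=L(S)$ and $J=J(S)$. Let $B_J$ be the stabilizer of $c$ in the universal group $\cU_J$ of $R_J(c)$.

\begin{proposition}\label{prop:levi}
The group $G_a$ is transitive on $X_a$. There is a continuous open surjective homomorphism $\theta\colon G_a\to Q_S\times\cU_J$ such that
\[\Stab_G(S)=\theta^{-1}(Q_S\times B_J),\qquad K_S=\theta^{-1}(\{1\}\times B_J),\]
and whose first component restricts to the quotient map on $\Stab_G(S)$.
\end{proposition}
\begin{proof}
As $S$ is connected, it lies in $R_L(c)$. In $R=R_{L\cup J}(c)=R_L(c)\times R_J(c)$, every slice $S\times\{d\}$ is gated and is crossed exactly by $a$.

Let $t\in a$ have type $i$, and let $u$ be transverse to $t$. Each sector of $u$ is gated and crossed by $t$, so it contains a whole panel of $t$. Hence $u$ crosses the $\{i\}^\perp$-residues in the carrier of $t$, and its type lies in $\{i\}^\perp$. Thus all members of $a^\perp$ have their types in $J$. The set $Z$ of Lemma \ref{lem:parallel} is therefore contained in $S\times R_J(c)$. It follows that $X_a$ consists exactly of the slices $S\times\{d\}$.

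The group $G_a$ permutes these slices, so it stabilizes $R$. It is therefore the preimage of $\Stab_{\cU_L}(S)\times\cU_J$ under the surjection
\[\Stab_G(R)\to\cU_{L\cup J}=\cU_L\times\cU_J\]
of Proposition \ref{prop:extend}. Restricting the first component to $S$ gives a surjection $\theta$ onto $Q\times\cU_J$, where $Q$ is a group of permutations of $S$. The preimages of $Q\times B_J$ and $\{1\}\times B_J$ are $\Stab_G(S)$ and $K_S$, so $Q=Q_S$. The map $\theta$ is open by the open mapping theorem. Transitivity on $X_a$ follows from that of $\cU_J$ on $R_J(c)$.
\end{proof}

\subsection{The unitary dual}

For $2$-transitive local groups, the next result is a case of \cite[Corollary C]{CLT}.

\begin{proposition}\label{prop:corner}
For every $J\subseteq I$, we have $p_{B_J}C^*(\cU_J)p_{B_J}\cong\cA_J$.
\end{proposition}
\begin{proof}
We may assume that $J=I$. Put $B=K_c$ and $p=p_B$. Let $C_i$ be the $i$-panel of $c$, let $D_i\leq F_i$ be the stabilizer of $h_i(c)$, and write $\cA_i=p_{D_i}\C[F_i]p_{D_i}$.

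By Proposition \ref{prop:extend}, $\Stab_G(C_i)$ maps onto $F_i$, and $B$ is the preimage of $D_i$. This identifies $\cA_i$ with the algebra of $B$-bi-invariant functions supported in $\Stab_G(C_i)$. If $m_{ij}=2$, the stabilizer of $R_{\{i,j\}}(c)$ maps onto $F_i\times F_j$, and $B$ is the preimage of $D_i\times D_j$. So $\cA_i$ and $\cA_j$ commute. We obtain a unital $*$-homomorphism $\Psi\colon\cA_I\to pC^*(G)p$.

Let $g\in G\setminus B$. Choose $g_0=1,g_1,\dots,g_n=g$ such that $g_0c,\dots,g_nc$ is a geodesic. The level structure is convex, by Lemma \ref{lem:convex} with $a=\varnothing$. So \eqref{eq:markov} gives
\[pgp=(pg_0^{-1}g_1p)\cdots(pg_{n-1}^{-1}g_np).\]
Each $g_{m-1}^{-1}g_m$ moves $c$ to an adjacent chamber, so it stabilizes some $C_i$. The elements $pgp$ span a dense subspace of $pC^*(G)p$, so $\Psi$ is onto.

For injectivity, we show that every unital representation $\rho$ of $\cA_I$, on a Hilbert space $E$, factors through $\Psi$. Each irreducible $\cA_i$-module is the space of $D_i$-invariants of an irreducible representation of $F_i$. Taking direct sums, we get a representation $(\nu_i,E_i)$ of $F_i$ which is generated by $E_i^{D_i}$, and such that $E_i^{D_i}=E$ as an $\cA_i$-module.

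Put $E_x=E$ for each chamber $x$, and $E_C=E_i$ for each $i$-panel $C$. For $x\in C$, put $\iota_{C,x}=\nu_i(f)|_E$, where $f\in F_i$ is any element with $fh_i(c)=h_i(x)$. Let $g\in G$ act by the identity from $E_x$ to $E_{gx}$, and by $\nu_i(\lambda(g,C))$ from $E_C$ to $E_{gC}$. This is an action, and it commutes with the isometries.

Condition (C1) holds because $K_x$ induces the full stabilizer of $h_i(x)$ in $F_i$, by Lemma \ref{lem:root}. For $i$-adjacent $x,y$, the operator $k(x,y)$ lies in $\rho(\cA_i)$ and depends only on $h_i(x)$ and $h_i(y)$. On a square of type $\{i,j\}$, condition (C2) therefore follows from the commutation of $\rho(\cA_i)$ and $\rho(\cA_j)$.

Theorem \ref{thm:coef} now gives a representation $\pi$ of $G$ with $\cH_\pi^B=E$, in which $\Stab_G(C_i)$ acts on $E_i$ through $\nu_i$. So $\rho=\pi\circ\Psi$ on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
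(1) By Proposition \ref{prop:levi}, the $G$-orbits in $\Lambda$ correspond to the $G$-orbits of finite gated sets. By Proposition \ref{prop:fact}(2), an irreducible representation $\sigma$ of $G_a$ is then standard exactly when $\cH_\sigma^{K_S}$ is non-zero and cuspidal. In that case the normal subgroup $\ker\theta\leq K_S$ acts trivially. As $Q_S$ is finite, $\sigma=(\omega\otimes\tau)\circ\theta$ for unique irreducible $\omega$ and $\tau$. For any representation of this form,
\begin{equation}\label{eq:fixed}
\cH_\sigma^{K_S}=\cH_\omega\otimes\cH_\tau^{B_J}.
\end{equation}
So $\sigma$ is standard if and only if $\omega$ is cuspidal and $\cH_\tau^{B_J}\neq0$. Now apply Theorem \ref{thm:A}.

(2) Put $p=p_{B_J}$. As for any corner of a $C^*$-algebra, $\tau\mapsto\cH_\tau^{B_J}$ is a homeomorphism from $\{\tau\in\widehat{\cU_J}\mid\tau(p)\neq0\}$ onto the spectrum of $pC^*(\cU_J)p$. This corner is $\cA_J$ by Proposition \ref{prop:corner}. The description of the topology follows from Theorem \ref{thm:A}(1) and the last assertion of Theorem \ref{thm:B}.

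Fix $(S,\omega)$ and a unit vector $v\in\cH_\omega$. Let $e\in\C[Q_S]\subseteq C^*(G)$ be the minimal projection of $\C[Q_S]$ with $\omega(e)v=v$. By Proposition \ref{prop:fact}(1) and \eqref{eq:fixed}, an irreducible $\pi$ satisfies $\pi(e)\neq0$ exactly when it belongs to the component $(S,\omega)$. The range of $\pi(e)$ is then $v\otimes\cH_\tau^{B_J}$. On this range, $ege$ acts as zero if $g\notin G_a$, and as
\[\langle\omega(\alpha)v,v\rangle\,\tau(p\gamma p)\qquad\text{if }g\in G_a\text{ and }\theta(g)=(\alpha,\gamma).\]
The algebras $eC^*(G)e$ and $pC^*(\cU_J)p$ are the closed spans of the elements $ege$ and $p\gamma p$. Both act faithfully on $\bigoplus_\tau\cH_\tau^{B_J}$, and they have the same image because $\theta$ is onto. Hence $eC^*(G)e\cong\cA_J$, and the ideal generated by $e$ is Morita equivalent to $\cA_J$. The spectra of these ideals partition $\widehat G$, so $C^*(G)$ is their direct sum.

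(3) Admissibility means that $\cH^{K_{S'}}$ is finite-dimensional for all finite gated $S'$. This space is spanned by its cuspidal part and the spaces $\cH^{K_P}$ for the faces $P$ of $S'$. By Proposition \ref{prop:fact}(1) and \eqref{eq:fixed}, the cuspidal part has dimension $\dim\omega\cdot\dim\rho$ if $S'\in GS$, and is zero otherwise. The claim follows by induction on $|S'|$.
\end{proof}

\subsection{Existence of cuspidal representations}

The following argument adapts the one used for trees in \cite{FN,Sem}.

\begin{proposition}\label{prop:exist}
Suppose that each $F_i$ has an irreducible representation $\chi_i$ in which point stabilizers fix no non-zero vector. Then every $Q_S$ has a cuspidal irreducible representation.
\end{proposition}
\begin{proof}
Let $N$ be the normal subgroup of $Q_S$ which preserves each $t\in\hh(S)$, and let $i(t)$ be the type of $t$. The local action of an element of $N$ at $t$ records how it permutes the sectors of $t$. By (Q2), the local actions therefore embed $N$ in $\prod_{t\in\hh(S)}F_{i(t)}$.

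Let $P$ be a face with hyperplane $t$. The group $K_P/K_S$ lies in $N$ and has trivial local action at each hyperplane crossing $P$. By Lemma \ref{lem:root}, it is a full point stabilizer in the factor indexed by $t$. So the restriction $\chi$ of $\bigotimes_t\chi_{i(t)}$ to $N$ has no non-zero $K_P/K_S$-invariant vector for any $P$. Since $Q_S$ normalizes $N$ and permutes the faces, $\Ind_N^{Q_S}\chi$ is cuspidal. So are its irreducible constituents.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
By $2$-transitivity, $\cA_i\cong\C^2\cong C^*(\mathbb Z/2)$. Comparing universal properties gives $\cA_J\cong C^*(W_J)$. Exactly two irreducible representations of $F_i$ have a non-zero vector fixed by a point stabilizer. As $|F_i|>2$, there are more than two irreducible representations, so Proposition \ref{prop:exist} applies. Finally, given $L\subseteq I$, the gated hull $S$ of $\{c\}\cup\bigcup_{i\in L}C_i$ has $L(S)=L$ by (Q5).
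\end{proof}

\begin{example}
Let $W$ be the reflection group of a right-angled hyperbolic $n$-gon, $n\geq5$, and let all $q_i$ equal $q\geq3$. Let $G$ be the group of type-preserving automorphisms of this Bourdon building. There are three cases.
\begin{itemize}
\item If $L(S)=\varnothing$, then $S$ is a chamber and $J(S)=I$.
\item If $|L(S)|=1$, then $S$ is a panel, $Q_S=\Sym(q)$, and $W_{J(S)}$ is the infinite dihedral group $D_\infty$. There are $\mathsf p(q)-2$ cuspidal representations, where $\mathsf p$ is the partition function.
\item If $|L(S)|\geq2$, then $|J(S)|\leq1$. There are infinitely many orbits of such sets.
\end{itemize}
So $\widehat G$ is the topological disjoint union of $\widehat W$, of $n(\mathsf p(q)-2)$ copies of $\widehat{D_\infty}$, and of a countably infinite discrete set. The representations in the copies of $\widehat{D_\infty}$ are not isolated and have no chamber-fixed vector. They are covered neither by \cite[Theorem A]{Sem} nor by \cite[Corollary B]{CLT}.
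\end{example}

\section{Automorphism groups of right-angled Davis complexes}\label{sec:davis}

Let $X$ be the Cayley graph of a right-angled Coxeter system $(W,I)$ with $I$ finite. It is quasi-median and its cliques are its edges. The dictionary of Section \ref{sec:build} holds with all $q_i=2$.

For $g\in\Aut(X)$ and $x\in W$, define a permutation $\lambda(g,x)$ of $I$ by $g(xs)=g(x)\,\lambda(g,x)(s)$. Since $g$ preserves squares, $\lambda(g,x)$ belongs to the group $\Aut(W,I)$ of diagram automorphisms. For $F\leq\Aut(W,I)$, let $G$ be the closed subgroup of all $g$ with $\lambda(g,x)\in F$ for every $x$. The choice $F=\Aut(W,I)$ gives the automorphism group of the Davis complex, which is often non-discrete \cite{HP98}. Let $K_x\leq G$ be the fixator of $x$ and all its neighbours.

\begin{proposition}
This level structure is independent. Hence Theorem \ref{thm:B} describes all representations of $G$.
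\end{proposition}
\begin{proof}
Let $S$ be finite and gated, and let $g\in G$. For $y\in S$, define $g_y\in G$ by
\[g_y(x)=g(y)\,\lambda(g,y)(y^{-1}x).\]
It agrees with $g$ on $y$ and its neighbours. Put $r(x)=g_{\proj_Sx}(x)$.

The fibre $\proj_S^{-1}(y)$ is the set of vertices which are closer to $y$ than to any neighbour of $y$ in $S$. So $g_y$ maps it onto $\proj_{gS}^{-1}(gy)$, and $r$ is a bijection.

Suppose that adjacent vertices $x,xs$ have distinct projections $y,y'$. By (Q2) and (Q3), the only hyperplane separating $y$ and $y'$ is that of the edge $\{x,xs\}$. Hence $y'=ys$, and $x,xs$ lie in the carrier $yW_{\{s\}\cup\{s\}^\perp}$. The permutations $\lambda(g,y)$ and $\lambda(g,y')$ agree on $s$. They also agree on $\{s\}^\perp$, because opposite edges of a square have the same label. So $g_y=g_{y'}$ on this carrier.

It follows that $r$ agrees with $g_{\proj_Sx}$ on $x$ and all its neighbours, for every $x$. Thus $r\in G$ and $r^{-1}g\in K_S$. If $P$ is a face of $S$ and $g\in K_P$, then $g_y=1$ for all $y\in P$. So $r\in K_A$, where $A=\proj_S^{-1}(P)$. This proves \eqref{eq:indep}.
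\end{proof}

\end{document}
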